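\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\remark}{\medskip\noindent{\bf Remark}. }
\newcommand{\remarks}{\medskip\noindent{\bf Remarks}. }
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{i\partial\dbar}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Extensions of Higgs Bundles\\ and Rank One Limits of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Hitchin-Kobayashi correspondence of Bradlow
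and G\'omez for extensions of Higgs bundles on a compact K\"ahler manifold.
The destabilizing subsheaf is obtained from the Bianchi identity and one
scalar application of H\"ormander's $L^2$ theorem. The proof uses no
Donaldson functional, no regularity theory for weakly holomorphic
subbundles, and no previously known case of the correspondence.
\end{abstract}

\section{Introduction}

The idea behind this paper is that the metrics produced by a continuity
method should be compared with each other, and not only with a fixed
background metric. When they degenerate, this comparison shows directly
that the kernel of their limit is a coherent sheaf.

We apply the idea to the Hitchin-Kobayashi correspondence of Bradlow and
G\'omez \cite[\S5]{BG}, which relates the $\alpha$-stability of an extension
of Higgs bundles to a deformed Hermitian-Einstein equation. Their theorem
combines the correspondence for Higgs bundles \cite{H,S1} with the one for
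holomorphic extensions \cite{BGP,DUW}. Filtrations are treated in
\cite{AG}, and general frameworks for results of this kind are developed in
\cite{M,BGM,LT}.

The main difficulty in all such results is to produce a destabilizing
subsheaf when the equation has no solution. In \cite{BG} one minimizes a
Donaldson functional on a constrained Sobolev space. If the necessary
estimate fails, one extracts a limit endomorphism, shows that its
eigenvalues are constant, and obtains a filtration by $L^2_1$ projections.
These become sheaves by the regularity theorem of Uhlenbeck and Yau
\cite{UY} for weakly holomorphic subbundles. Popovici \cite{P} simplified
the proof of that theorem; his argument works on almost every complex line
and then invokes Shiffman's theorem on separately meromorphic functions.
Recently Wang, Yang and Yau \cite{WYY} proved the Donaldson-Uhlenbeck-Yau
theorem using a very convenient perturbed equation (see also \cite{FWYY} for
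Higgs bundles, and \cite{CSZ,FXYY} for iterative versions), but they too
obtain the sheaf by the method of \cite{UY}. There are other routes in the
projective case: Donaldson's \cite{Do1,Do2}, Weinkove's multiplier sheaves
on surfaces \cite{W}, which rely on Uhlenbeck's gauge fixing, and the
conditional proof of Hashimoto and Keller \cite{HK}.

The new part of our proof is Section \ref{sec:limits}, which replaces the
regularity theorem. On a suitable exterior power the degenerating metrics
have a limit of rank one. Their curvatures are bounded in $L^2$, so the
curvature in the surviving direction has a weak limit $\gamma$. Comparing
two late terms of the sequence and using the Bianchi identity, we find that
$\gamma$ is \emph{closed}. It therefore has local potentials on open sets,
and H\"ormander's theorem supplies a holomorphic function which clears the
denominators in the equation of the kernel. No slicing is needed, and
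curvature is computed only for smooth metrics. The Higgs field and the
extension enter through a single bounded monotone term of order zero
(Section \ref{sec:eq}). The two directions of the correspondence are
Theorems \ref{thm:easy} and \ref{thm:hard}. We quote only textbook material,
the analytic part of which is listed in Section \ref{subs:tools}.

Several ingredients are borrowed. The perturbed equation is that of
\cite{WYY}, with the zero order term added. Normalizing the metrics by their
supremum and studying the kernel of the limit goes back to \cite{UY}. The
closest precedent for Section \ref{sec:limits} is \cite{P}, where the
determinant of the quotient, a Lelong-Poincar\'e inequality and $L^2$
methods are used on lines, on which closedness is automatic. The $L^2$ decay
of second fundamental forms is familiar, for subsheaves known in advance,
from work on the Yang-Mills flow \cite{DW}. The bound on the Higgs field is
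Simpson's \cite{S2}, the distance between metrics in Lemma \ref{lem:full} is
Donaldson's \cite{Do1}, and the easy direction follows Kobayashi \cite{Ko}.
We prove what we need of each.

\section{The Objects and Their Stability}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of
dimension $d$. Functions are integrated against the volume form scaled to
have total mass one. We write $\Lambda$ for contraction with $\omega$, and
$\Delta=i\Lambda\partial\dbar$. A metric $H$ on a holomorphic bundle has
Chern connection $D_H=D'_H+\dbar$, curvature $F_H$, and mean curvature
$K_H=i\Lambda F_H$. The degree of the bundle is $\int_X\Tr K_H$, the degree
of a sheaf is that of its determinant, and $\mu=\deg/\rk$.

A Higgs bundle is a holomorphic bundle $\cE$ with a holomorphic section
$\Theta$ of $\operatorname{End}\cE\otimes\Omega^1_X$ satisfying
$\Theta\wedge\Theta=0$. We fix a number $\alpha<0$ and an exact sequence of
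Higgs bundles
\begin{equation}\label{eq:ext}
0\longrightarrow(\cE_1,\Theta_1)\longrightarrow(\cE,\Theta)
\longrightarrow(\cE_2,\Theta_2)\longrightarrow0
\end{equation}
of ranks $n_1,n,n_2$. We allow $n_1$ or $n_2$ to be zero. Subextensions
correspond to $\Theta$-invariant coherent subsheaves $\cS\subset\cE$, the
outer terms being $\cS_1=\cS\cap\cE_1$ and $\cS_2=\cS/\cS_1$.

\begin{definition}
Put $\mu_\alpha(\cS)=\mu(\cS)+\alpha\rk\cS_2/\rk\cS$. The extension
\eqref{eq:ext} is $\alpha$-stable if $\mu_\alpha(\cS)<\mu_\alpha(\cE)$ for
every $\Theta$-invariant $\cS$ with $0<\rk\cS<n$.
\end{definition}

As usual for slope stability, subsheaves of full rank are not tested. It is
convenient to set $\tau=\mu(\cE)-\alpha n_1/n$ and
\begin{equation}\label{eq:delta}
\delta(\cS)=\rk\cS\,\bigl(\mu_\alpha(\cS)-\mu_\alpha(\cE)\bigr)
=\deg\cS-\alpha\rk\cS_1-\tau\rk\cS .
\end{equation}
Then $\delta(\cE)=0$, and the stability inequality reads $\delta(\cS)<0$.

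\section{Metric Equations and Basic Estimates}\label{sec:eq}

Inner products are linear in the first variable. We write $H'=Hh$, or
$h=H^{-1}H'$, when $\langle u,v\rangle_{H'}=\langle hu,v\rangle_H$.
Homomorphisms carry the Hilbert-Schmidt norm. At a given point we use
coordinates with $\omega=i\sum dz_\nu\wedge d\bar z_\nu$, and write
$\Theta=\sum\Theta^\nu dz_\nu$. The endomorphisms $\Theta^\nu$ commute.

For a metric $H$ on $\cE$, let $\pi_H$ be the orthogonal projection onto
$\cE_1$, and put
\[
\bT_H=\pi_H-\frac{n_1}{n}\bI,\qquad
M_H=i\Lambda[\Theta,\Theta^*_H]=\sum_\nu[\Theta^\nu,(\Theta^\nu)^*_H].
\]

\begin{definition}[\cite{BG}]
The $\alpha$-Higgs-Hermitian-Einstein equation is
\begin{equation}\label{eq:HHE}
i\Lambda\bigl(F_H+[\Theta,\Theta_H^*]\bigr)=\mu(\cE)\bI+\alpha\bT_H .
\end{equation}
\end{definition}

Thus the smooth splitting of \eqref{eq:ext} is always the $H$-orthogonal
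one, and $\bT_H$ acts on the two summands by $n_2/n$ and $-n_1/n$. We write
\eqref{eq:HHE} as $\Phi_H=0$, where
\[
\Phi_H=K_H+N_H,\qquad N_H=M_H-\alpha\pi_H-\tau\bI .
\]
These endomorphisms are $H$-Hermitian, and for every metric $H$ and real
function $u$,
\begin{equation}\label{eq:trace}
\int_X\Tr\Phi_H=\delta(\cE)=0,\qquad \Phi_{e^uH}=\Phi_H-(\Delta u)\bI .
\end{equation}

An endomorphism $A$ of $\cE$ induces a derivation $A^{[r]}$ of $\ext r\cE$.
The metric induced by $H$ on $\ext r\cE$ has mean curvature $K_H^{[r]}$. If
$V\subset\cE_x$ is an $r$-dimensional subspace of a fibre, $p$ is the
orthogonal projection onto it, and $v$ spans $\ext rV$, then
\begin{equation}\label{eq:wedge}
\langle A^{[r]}v,v\rangle=\Tr(Ap)\,|v|^2 .
\end{equation}

\subsection{Bochner Formulae}

Let $v$ be a holomorphic section of any Hermitian holomorphic bundle. Where
$v\ne0$, let $p_v$ be the orthogonal projection onto its span and let
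$\beta_v=(\bI-p_v)Dv/|v|$. The standard formulae (cf.\ \cite[Ch.~III]{Ko})
are
\begin{align}
\Delta|v|^2&=|Dv|^2-\langle Kv,v\rangle,\label{eq:B1}\\
\Delta\log|v|^2&=|\beta_v|^2-\Tr(Kp_v),\label{eq:B2}\\
\ddb\log|v|^2&\ge-i\Tr(Fp_v).\label{eq:B3}
\end{align}

\begin{lemma}\label{lem:compare}
Let $H$ and $H'=Hh$ be metrics on a holomorphic bundle $W$, and put
$P=h/\Tr h$. Then
\begin{align}
\Delta\Tr h&=|h^{-1/2}D'_Hh|_H^2-\Tr\bigl((K_{H'}-K_H)h\bigr),
\label{eq:C1}\\
\Delta\log\Tr h&\ge\tfrac14|D_{H'}P|_{H'}^2-\Tr\bigl((K_{H'}-K_H)P\bigr).
\label{eq:C2}
\end{align}
\end{lemma}

\begin{proof}
Regard the identity as a holomorphic section $g$ of
$\operatorname{Hom}((W,H),(W,H'))$. Then $gg^*=h$, $|g|^2=\Tr h$,
$Dg=h^{-1}D'_Hh$ and $Kg=K_{H'}-K_H$. Thus \eqref{eq:B1} gives
\eqref{eq:C1}. The unit section $e=g/|g|$ satisfies $De=\beta_g+i\chi e$ for
a real $1$-form $\chi$. Since $P=ee^*$, we get
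$D_{H'}P=\beta_ge^*+e\beta_g^*$. Hence $|D_{H'}P|_{H'}\le2|\beta_g|$, and
\eqref{eq:B2} gives \eqref{eq:C2}.
\end{proof}

\subsection{The Zero Order Term}

\begin{lemma}\label{lem:subspace}
If $p$ is the $H$-orthogonal projection onto a subspace $V\subset\cE_x$,
then
\[
\Tr(M_Hp)=|p\Theta(\bI-p)|^2-|(\bI-p)\Theta p|^2,\qquad
\Tr(\pi_Hp)\ge\dim(V\cap\cE_{1,x}).
\]
If the inequality is an equality, then $p$ commutes with $\pi_H$.
\end{lemma}

\begin{proof}
The first trace is $|p\Theta|^2-|\Theta p|^2$. The second is
$\sum|\pi_He_a|^2$, where $\{e_a\}$ is an orthonormal basis of $V$ extending
one of $V\cap\cE_{1,x}$. Equality means that the added vectors are
orthogonal to $\cE_{1,x}$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $s$ be $H$-Hermitian, $h=e^s$, $H'=Hh$, and
$\dot N(s)=\frac{d}{dt}N_{He^{ts}}|_{t=0}$. Then $\Tr(\dot N(s)s)\ge0$, and
\begin{equation}\label{eq:mono}
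\Tr\bigl((N_{H'}-N_H)^{[r]}\,\ext rh\bigr)\ge0\qquad(1\le r\le n).
\end{equation}
If equality holds for $r=1$, then $h$ commutes with $\Theta$ and $\pi_H$.
\end{lemma}

\begin{proof}
Take an orthonormal basis in which $s=\operatorname{diag}(s_a)$, and let
$Q=\operatorname{diag}(Q_a)$ be real. The derivatives of $\Theta^*$ and
$\pi$ are $[\Theta^*,s]$ and $\pi s(\bI-\pi)$. Using
$\pi_{aa}=\sum_b|\pi_{ab}|^2$, we find
\begin{equation}\label{eq:dotN}
\Tr(\dot N(s)Q)=\sum_{a,b}\Bigl(|\Theta_{ab}|^2-\frac\alpha2|\pi_{ab}|^2\Bigr)
(s_a-s_b)(Q_a-Q_b).
\end{equation}
Since $\alpha<0$, the choice $Q=s$ gives the first claim.

Next take $Q_a=\sum_{I\ni a,\,|I|=r}\prod_{c\in I}e^{s_c}$. Then
$\Tr(A^{[r]}\ext rh)=\Tr(AQ)$ for all $A$, and $Q_a-Q_b$ is a non-negative
multiple of $e^{s_a}-e^{s_b}$. Formula \eqref{eq:dotN} holds at each metric
$He^{ts}$ after rescaling the basis, so $\Tr(N_{He^{ts}}Q)$ is
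non-decreasing in $t$. This proves \eqref{eq:mono}. For $r=1$ we have $Q=h$,
and equality forces $\Theta_{ab}=0$ and $\pi_{ab}=0$ whenever $s_a\ne s_b$.
\end{proof}

\begin{lemma}\label{lem:theta}
A bound on $\sup|\Phi_H|_H$ implies bounds on $\sup|\Theta|_H$,
$\sup|N_H|_H$ and $\sup|K_H|_H$ which do not otherwise depend on $H$.
\end{lemma}

\begin{proof}
At a given point, make all the $\Theta^\nu$ upper triangular in one
$H$-orthonormal basis. The diagonal entries are eigenvalues, so they are
bounded independently of $H$. Let $p_m$ project onto the span of the first
$m$ basis vectors. By Lemma \ref{lem:subspace},
\[
|\Theta|^2\le C+\sum_m|p_m\Theta(\bI-p_m)|^2
=C+\sum_m\Tr(M_Hp_m)\le C+C|M_H| .
\]
Now apply \eqref{eq:B1} to $\Theta$. Since
$\langle[K_H,\Theta],\Theta\rangle=\Tr(K_HM_H)$ and $K_H+M_H$ is bounded,
\[
\Delta|\Theta|^2\ge-\Tr(K_HM_H)-C|\Theta|^2\ge|M_H|^2-C|M_H|-C .
\]
At a maximum point of $|\Theta|$ this bounds $|M_H|$, and hence $|\Theta|$.
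The other two bounds follow.
\end{proof}

\subsection{Analytic Tools}\label{subs:tools}

We shall quote the following three facts.
\begin{enumerate}
\item[(A)] For each $\eta>0$ there is a constant $C_\eta$ such that every
smooth $u$ on $X$ with $\Delta u\ge-c$, where $c\ge0$, satisfies
$\sup u\le\eta c+C_\eta\|u\|_{L^1}$. This is the mean value inequality
\cite[Theorem 9.20]{GT} on small balls.

\item[(B)] Let $u_j$ be smooth functions on a connected open subset of $X$,
locally uniformly bounded above, with $\Delta u_j\ge-C$. If $u_j\to u$
almost everywhere and $u$ is not almost everywhere $-\infty$, then
$u\in L^1_{loc}$ and $u_j\to u$ in $L^1_{loc}$. Indeed, the sequence is
bounded at some point, so the weak Harnack inequality
\cite[Theorem 8.18]{GT} bounds it in $L^q_{loc}$ for some $q>1$.

\item[(C)] (H\"ormander, Bombieri; see \cite[\S4.4]{Ho}.) If
$\varphi\not\equiv-\infty$ is plurisubharmonic on a ball in $\mathbb C^d$,
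there is a holomorphic function $f\not\equiv0$ on the ball with
$\int|f|^2e^{-\varphi}<\infty$.
\end{enumerate}
We also use linear elliptic theory, the Sobolev, Rellich and
Gagliardo-Nirenberg theorems, the local $\partial\dbar$-lemma for currents,
and the extension of holomorphic and plurisubharmonic functions across
analytic sets of codimension at least two (see \cite{GR} for the latter).

\section{Limits of Rank One}\label{sec:limits}

In this section $W$ is any holomorphic bundle on $X$, and $H_0,H_1,\dots$
are smooth metrics on it. A subscript $j$ refers to $H_j$. We assume that
\begin{equation}\label{eq:standing}
H_j\le CH_0,\qquad |K_j|_j\le C,\qquad H_j\to H_\infty\ \text{a.e.},
\end{equation}
where the semi-definite form $H_\infty$ has rank one almost everywhere. Put
\[
P_{jk}=\frac{H_k^{-1}H_j}{\Tr(H_k^{-1}H_j)} .
\]
This endomorphism has trace one, and is positive and Hermitian for both
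$H_j$ and $H_k$. Let $p_{j,v}$ denote the $H_j$-orthogonal projection onto
the span of a vector $v$.

\begin{lemma}\label{lem:align}
For almost every $x$, every $v\in W_x$ with $|v|_\infty\neq0$, and every
$k$, we have $|P_{jk}-p_{j,v}|_j\to0$ as $j\to\infty$. In particular
$|P_{jk}-P_{j0}|_j\to0$ almost everywhere.
\end{lemma}

\begin{proof}
Take an $H_k$-orthonormal basis $\{e_a\}$ of $W_x$ and write
$e_a=c_av+e_a'$ with $e'_a\in\ker H_\infty$. The $c_a$ are not all zero, and
$|e_a'|_j\to0$. Hence, with an error measured by $H_j$,
\[
H_k^{-1}H_j=\sum_a\langle\,\cdot\,,e_a\rangle_j\,e_a
=\Bigl(\sum_a|c_a|^2\Bigr)|v|_\infty^2\,p_{j,v}+o(1).
\]
Now divide by the trace.
\end{proof}

\begin{prop}\label{prop:key}
In addition to \eqref{eq:standing}, suppose that
\begin{equation}\label{eq:cauchy}
\limsup_{k\to\infty}\ \limsup_{j\to\infty}
\int_X\Tr\bigl((K_j-K_k)P_{jk}\bigr)\le0 .
\end{equation}
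Then there are a holomorphic line bundle $L$ and a holomorphic map
$\sigma:W\to L$, vanishing only in codimension at least two, such that
$\ker\sigma=\ker H_\infty$ almost everywhere and
\begin{equation}\label{eq:degL}
\deg L\le\limsup_{j\to\infty}\int_X\Tr(K_jP_{j0}).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the limiting curvature is closed.}
By the Chern-Weil formula, $\int_X(|F_j|_j^2-|K_j|_j^2)$ is a fixed multiple
of $\int_X ch_2(W)\wedge\omega^{d-2}$, and is zero if $d=1$
(\cite[Ch.~IV]{Ko}). So $|F_j|_j$ is bounded in $L^2$. Consider the real
$(1,1)$-forms
\[
\gamma_{jk}=i\Tr(F_jP_{jk}).
\]
After passing to a subsequence, $\gamma_{j0}$ converges weakly in $L^2$ to a
form $\gamma$, and $\Lambda\gamma$ is bounded. By Lemma \ref{lem:align} and
dominated convergence, $|P_{jk}-P_{j0}|_j\to0$ in $L^2$. Thus
$\gamma_{jk}-\gamma_{j0}\to0$ in $L^1$, and $\gamma_{jk}\to\gamma$ as
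currents \emph{for every} $k$.

The Bianchi identity gives $d\gamma_{jk}=i\Tr(F_j\wedge D_jP_{jk})$. By the
Cauchy-Schwarz inequality and the integral of \eqref{eq:C2},
\[
\|d\gamma_{jk}\|_{L^1}^2\le C\int_X|D_jP_{jk}|_j^2
\le4C\int_X\Tr\bigl((K_j-K_k)P_{jk}\bigr),
\]
with $C$ independent of $j$ and $k$. Letting $j\to\infty$ and then
$k\to\infty$, we obtain $d\gamma=0$. Every point therefore lies in a
coordinate ball $U$ on which $W$ is trivial and $\gamma=\ddb\psi$ with
$\psi$ real. Since $\Delta\psi=\Lambda\gamma$ is bounded, $\psi$ is
continuous.

\medskip
\emph{Step 2: plurisubharmonicity.}
Let $v$ be a nowhere vanishing holomorphic section of $W$ on a connected
open subset of $U$, with $|v|_\infty$ not almost everywhere zero. By
\eqref{eq:B2} and (B), $\log|v|_j^2\to\log|v|^2_\infty$ in $L^1_{loc}$. In
particular $|v|_\infty>0$ almost everywhere. As in Step 1, Lemma
\ref{lem:align} now gives $i\Tr(F_jp_{j,v})\to\gamma$ as currents. Passing
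to the limit in \eqref{eq:B3}, we get
\begin{equation}\label{eq:psh}
\ddb\bigl(\log|v|_\infty^2+\psi\bigr)\ge0 .
\end{equation}
So $\log|v|^2_\infty+\psi$ agrees almost everywhere with a plurisubharmonic
function.

\medskip
\emph{Step 3: a holomorphic equation for the kernel.}
Fix such a section $v$ on all of $U$; some member of any holomorphic frame
will do. Let $w$ be any holomorphic section on $U$. Put $\rho_j=|v|_j^2$ and
$\zeta_j=\langle w,v\rangle_j$, and call their limits $\rho$ and $\zeta$.
Integrating \eqref{eq:B1} against a cut-off function shows that $|D_jv|_j$
and $|D_jw|_j$ are bounded in $L^2_{loc}$. Hence $\rho_j\to\rho$ and
$\zeta_j\to\zeta$ weakly in $L^2_{1,loc}$, as well as strongly in
$L^2_{loc}$. We have
\begin{align*}
\rho_j\dbar\zeta_j-\zeta_j\dbar\rho_j&=\langle\rho_jw-\zeta_jv,D_jv\rangle_j,\\
|\rho_jw-\zeta_jv|_j^2&=\rho_j\bigl(|v|_j^2|w|_j^2-|\langle w,v\rangle_j|^2\bigr).
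\end{align*}
The last expression is locally uniformly bounded, and tends to zero almost
everywhere because $H_\infty$ has rank one. It follows that
$\rho\,\dbar\zeta=\zeta\,\dbar\rho$.

By (C) with $\varphi=2(\log\rho+\psi)$, there is a holomorphic function
$f\not\equiv0$ on $U$, independent of $w$, with $f/\rho\in L^2_{loc}$. For a
constant $\eta>0$ we compute
\[
\dbar\Bigl(\frac{f\zeta}{\rho+\eta}\Bigr)
=\frac{\eta f\,\dbar\zeta}{(\rho+\eta)^2}.
\]
The right side is dominated by $|f/\rho|\,|\dbar\zeta|\in L^1_{loc}$, and
tends to zero almost everywhere as $\eta\to0$. Also
$f\zeta/(\rho+\eta)\to f\zeta/\rho$ in $L^1_{loc}$. Hence $f\zeta/\rho$ is
holomorphic. In other words,
$w\mapsto f\langle w,v\rangle_\infty/\rho$ is a holomorphic section of $W^*$
over $U$. Its kernel is $\ker H_\infty$ almost everywhere.

\medskip
\emph{Step 4: the line bundle and its degree.}
Shrink $U$ about the chosen point and divide this section by the greatest
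common divisor of its components. We obtain a section $\sigma_U$ which
vanishes only in codimension at least two. On an overlap two such sections
are proportional. Their ratio and its inverse are holomorphic outside
codimension two, and hence everywhere. The $\sigma_U$ therefore define a line
bundle $L$ and a map $\sigma:W\to L$.

Define $\varphi_U$ almost everywhere by
$|w|_\infty^2=e^{\varphi_U}|\sigma_U(w)|^2$. Near a point where
$\sigma_U\ne0$, apply \eqref{eq:psh} to a section $v$ with $\sigma_U(v)=1$.
This shows that $\varphi_U+\psi$ is plurisubharmonic off the zeros of
$\sigma_U$, and so, by extension, on $U$. The functions $e^{\varphi_U}$ thus
define a singular metric on $L$, with locally integrable weights, whose
curvature current satisfies $-\ddb\varphi_U\le\gamma$. This current
represents $2\pi c_1(L)$. Hence $\deg L\le\int_X\Lambda\gamma$, which gives
\eqref{eq:degL}.
\end{proof}

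\section{The Hitchin-Kobayashi Correspondence}

\subsection{The Easy Direction}

\begin{thm}\label{thm:easy}
Let $\alpha<0$. If \eqref{eq:HHE} has a solution, then the extension
\eqref{eq:ext} is a direct sum of one or more $\alpha$-stable Higgs
extensions, each of $\alpha$-slope $\mu_\alpha(\cE)$.
\end{thm}

\begin{proof}
Let $\Phi_H=0$, and suppose that the extension is not $\alpha$-stable.
Choose a $\Theta$-invariant $\cS$ of rank $m$, with $0<m<n$ and
$\delta(\cS)\ge0$. Saturation preserves these properties, so we take $\cS$
saturated. Give $\det\cS$ a metric of constant mean curvature $\deg\cS$. The
inclusion of $\cS$ defines a non-zero holomorphic section $\xi$ of
$\ext m\cE\otimes(\det\cS)^{-1}$. Where $\cS$ is a subbundle, let $p$ be the
orthogonal projection onto it. There \eqref{eq:wedge}, \eqref{eq:B1} and
Lemma \ref{lem:subspace} give
\begin{align*}
\Delta|\xi|^2&=|D\xi|^2+\bigl(\deg\cS+\Tr(N_Hp)\bigr)|\xi|^2\\
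&=|D\xi|^2+\Bigl(\delta(\cS)+|[p,\Theta]|^2
-\alpha\bigl(\Tr(\pi_Hp)-\rk\cS_1\bigr)\Bigr)|\xi|^2 .
\end{align*}
The four terms on the right are non-negative, and the left side has integral
zero. So all four vanish. Since $\xi$ is parallel, $\cS$ is a parallel
subbundle on all of $X$. Moreover $p$ commutes with $\Theta$ and $\pi_H$.
Thus $\cE=\cS\oplus\cS^\perp$ as a Higgs extension, with
$\delta(\cS)=\delta(\cS^\perp)=0$. Both summands have the same $\alpha$-slope
and the same constant $\tau$ as $\cE$, so $H$ solves the equation on each.
We conclude by induction on the rank.
\end{proof}

\subsection{The Hard Direction}

Choose any metric $H_*$ on $\cE$ and a number $t_*$ with
$\Phi_{H_*}+t_*\bI>0$. Take $G=H_*(\Phi_{H_*}+t_*\bI)$ as background metric,
and consider the equations
\begin{equation}\label{eq:path}
\Phi_H+t\bI=H^{-1}G .
\end{equation}
Let $J$ be the set of real $t$ for which there is a smooth solution. Then
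$t_*\in J$, and integrating the trace shows that $J\subset(0,\infty)$.

\begin{lemma}\label{lem:open}
The set $J$ is open. There is a constant $C$ such that
$\Tr(H^{-1}G)\le C$ for all solutions of \eqref{eq:path} with $t\le t_*$.
\end{lemma}

\begin{proof}
Write the equation as $H(\Phi_H+t\bI)=G$, an equality of Hermitian forms. At
a solution, the derivative of the left side in the direction $Hs$ is
$H\mathcal L(s)$, where
\[
\mathcal L(s)=i\Lambda\dbar D'_Hs+\dot N(s)+sB,\qquad B=H^{-1}G>0 .
\]
The operator $\mathcal L$ acts on $H$-Hermitian endomorphisms and has the
symbol of a Laplacian, so it has index zero. It is injective, because Lemma
\ref{lem:mono} gives
\[
\int_X\Tr(\mathcal L(s)s)\ge\|D'_Hs\|_{L^2}^2+\int_X\Tr(sBs).
\]
Openness follows from the implicit function theorem in H\"older spaces and
elliptic regularity.

For the bound, apply \eqref{eq:C1} and \eqref{eq:mono} to $H$ and $G=HB$:
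\[
\Delta\Tr B\ge\Tr\bigl((\Phi_H-\Phi_G)B\bigr)
=\Tr\bigl((B-t\bI-\Phi_G)B\bigr)\ge\tfrac1n(\Tr B)^2-C\Tr B .
\]
Now evaluate at a maximum point of $\Tr B$.
\end{proof}

Let $t_\infty=\inf J$. Then $t_\infty\ge0$ and $t_\infty\notin J$. Take
solutions for a sequence $t_j\to t_\infty$ in $J$, with $t_j\le t_*$ and
$j\ge1$. Multiply them by constants $\eps_j>0$ to obtain metrics $H_j=Gh_j$
with $\sup\Tr h_j=1$. Then
\begin{equation}\label{eq:seq}
\Phi_j+t_j\bI=B_j,\qquad 0<B_j=\eps_jh_j^{-1}\le C\,\bI .
\end{equation}
In particular $\eps_j\le C$. By Lemma \ref{lem:theta}, the functions
$|\Theta|_j$, $|N_j|_j$ and $|K_j|_j$ are uniformly bounded. Since
$h_j\le\bI$, and $h_j$ is Hermitian for both $G$ and $H_j$, formula
\eqref{eq:C1} gives
\[
\Delta\Tr h_j\ge|D'_Gh_j|_G^2-C .
\]
So $h_j$ is bounded in $L^2_1$. After passing to a subsequence,
$\eps_j\to\eps$, and $h_j\to h_\infty$ in $L^2$ and almost everywhere. By
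(A) and the normalization, $h_\infty$ is not almost everywhere zero.

Let $r\ge1$ be the largest integer for which $\ext rh_\infty$ is not almost
everywhere zero. By \eqref{eq:C2} on $\ext r\cE$, we may apply (B) to get
\begin{equation}\label{eq:L1}
\log\Tr\ext rh_j\longrightarrow\log\Tr\ext rh_\infty\quad\text{in }L^1(X).
\end{equation}
Thus $h_\infty$ has rank exactly $r$ almost everywhere. There are two cases.

\begin{lemma}\label{lem:full}
If $r=n$, then $H=Gh_\infty$ is a smooth solution of \eqref{eq:HHE}.
\end{lemma}

\begin{proof}
The functions $-\log\det h_j$ are bounded in $L^1$ by \eqref{eq:L1}, and
their Laplacians $\Tr(K_j-K_G)$ are uniformly bounded. By (A) they are
bounded above, so $C^{-1}\bI\le h_j\le\bI$. The functions
\[
u_{jk}=\Tr(h_j^{-1}h_k)+\Tr(h_k^{-1}h_j)-2n
\]
are therefore uniformly comparable to $|h_j-h_k|_G^2$. They tend to zero in
$L^1$ as $j,k\to\infty$, and $\Delta u_{jk}\ge-C$ by \eqref{eq:C1}. By (A)
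again, $h_j$ converges uniformly.

The identity $K_j-K_G=i\Lambda\dbar(h_j^{-1}D'_Gh_j)$ gives
$|\Lambda\dbar D'_Gh_j|\le C(1+|D_Gh_j|^2)$. Fix $q>2d$. We use the elliptic
$L^q$ estimate, and then the Gagliardo-Nirenberg inequality
$\|D_Gu\|_{L^{2q}}^2\le C\|u\|_{C^0}\|u\|_{L^q_2}$ with $u=h_j-h_k$:
\[
\|h_j\|_{L^q_2}\le C\bigl(1+\|D_Gh_j\|_{L^{2q}}^2\bigr)
\le C_k+C'\|h_j-h_k\|_{C^0}\|h_j\|_{L^q_2}.
\]
Here $C_k$ is independent of $j$, and $C'$ of both $j$ and $k$. Fix $k$ so
that $C'\|h_j-h_k\|_{C^0}\le\frac12$ for all $j\ge k$. Then $h_j$ is bounded
in $L^q_2$, so it converges weakly in $L^q_2$ and strongly in $C^1$. The
limit satisfies
\[
\Phi_H+t_\infty\bI=\eps H^{-1}G,
\]
and is smooth by elliptic regularity. If $\eps>0$, then $H/\eps$ solves
\eqref{eq:path} with $t=t_\infty$, contrary to $t_\infty\notin J$. So
$\eps=0$, and then \eqref{eq:trace} gives $t_\infty=0$.
\end{proof}

\begin{lemma}\label{lem:degenerate}
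If $r<n$, then the extension \eqref{eq:ext} is not $\alpha$-stable.
\end{lemma}

\begin{proof}
Since $\eps_j\bI\le Ch_j$ and $h_\infty$ is singular, $\eps_j\to0$. Put
$H_0=G$. The metrics induced on $W=\ext r\cE$ satisfy \eqref{eq:standing},
and we define $P_{jk}$ on $W$ as in Section \ref{sec:limits}. Diagonalizing
$h_j$, we see that
\[
\Tr(B_j^{[r]}P_{j0})=(n-r+1)\,\eps_j\,
\frac{\Tr\ext{r-1}h_j}{\Tr\ext rh_j}\longrightarrow0\quad\text{a.e.}
\]
As $|B_j|_j$ is bounded, Lemma \ref{lem:align} and dominated convergence give
\begin{equation}\label{eq:Bzero}
\lim_{j\to\infty}\int_X\Tr(B_j^{[r]}P_{jk})=0\qquad\text{for every }k\ge0 .
\end{equation}
For $k\ge1$ we use \eqref{eq:mono}, then \eqref{eq:seq} and $B_k>0$, to get
\[
\Tr\bigl((K_j-K_k)^{[r]}P_{jk}\bigr)
\le\Tr\bigl((\Phi_j-\Phi_k)^{[r]}P_{jk}\bigr)
\le\Tr(B_j^{[r]}P_{jk})+r(t_k-t_j).
\]
Since $t_j$ converges, \eqref{eq:cauchy} holds. Let $\sigma:\ext r\cE\to L$
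be the map given by Proposition \ref{prop:key}.

\medskip
\emph{The subsheaf.}
Let $\cS$ be the kernel of the map
\[
\cE\longrightarrow\operatorname{Hom}(\ext{r-1}\cE,L),\qquad
u\longmapsto\sigma(u\wedge\,\cdot\,).
\]
It is coherent, and $\cE/\cS$ is torsion free. For almost every $x$, the
form $\sigma_x$ is the pull-back of a volume form on
$\cE_x/\ker h_\infty(x)$. By continuity $\sigma$ is decomposable everywhere.
Away from the zeros of $\sigma$, therefore, $\cS$ is a subbundle of rank
$n-r$, equal almost everywhere to $\ker h_\infty$, and $\sigma$ identifies
$\det(\cE/\cS)$ with $L$. These zeros have codimension at least two, so
$\deg\cS=\deg\cE-\deg L$. The bound $|\Theta u|_j\le C|u|_j$ passes to the
limit and shows that $\ker h_\infty$ is $\Theta$-invariant. As $\cE/\cS$ is
torsion free, $\cS$ is $\Theta$-invariant. With $r_1=n_1-\rk\cS_1$, formula
\eqref{eq:delta} and $\delta(\cE)=0$ give
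\begin{equation}\label{eq:deltaS}
\delta(\cS)=\alpha r_1+\tau r-\deg L .
\end{equation}

\emph{Its degree.}
For almost every $x$ we can choose a complement $V$ to $\ker h_\infty(x)$ in
$\cE_x$ with $\dim(V\cap\cE_{1,x})=r_1$. Let $p_j$ be the $H_j$-orthogonal
projection onto $V$. The metrics $H_j$ tend to a positive definite form on
$V$, and to zero on $\ker h_\infty(x)$. For $u\in V$, the norm
$|(\bI-p_j)\Theta^\nu u|_j$ is at most that of the component of
$\Theta^\nu u$ in $\ker h_\infty(x)$. Hence $|(\bI-p_j)\Theta p_j|_j\to0$.
Apply Lemma \ref{lem:align} to a generator of $\ext rV$, and then
\eqref{eq:wedge} and Lemma \ref{lem:subspace}:
\[
\liminf_{j\to\infty}\Tr(N_j^{[r]}P_{j0})
=\liminf_{j\to\infty}\Tr(N_jp_j)\ge-\alpha r_1-\tau r .
\]
Now substitute $K_j=B_j-t_j\bI-N_j$ in \eqref{eq:degL}. The integrands are
uniformly bounded, so \eqref{eq:Bzero} and Fatou's lemma yield
\[
\deg L\le-rt_\infty+\alpha r_1+\tau r .
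\]
By \eqref{eq:deltaS}, $\delta(\cS)\ge rt_\infty\ge0$. Since $0<\rk\cS<n$,
the extension is not $\alpha$-stable.
\end{proof}

The two cases together give the converse to Theorem \ref{thm:easy}.

\begin{thm}\label{thm:hard}
Let $\alpha<0$, and let the extension \eqref{eq:ext} be $\alpha$-stable.
Then \eqref{eq:HHE} has a smooth solution, unique up to a constant factor.
Moreover, for each metric $\kappa$ on $\det\cE$ there is exactly one metric
$H$ on $\cE$ with $\det H=\kappa$ and
\begin{equation}\label{eq:tracefree}
i\Lambda\bigl(F_H+[\Theta,\Theta^*_H]\bigr)^\perp=\alpha\bT_H ,
\end{equation}
where $\perp$ denotes the trace-free part.
\end{thm}

\begin{proof}
Lemma \ref{lem:degenerate} excludes $r<n$, so Lemma \ref{lem:full} provides
a solution. If $H$ and $H'=Hh$ are two solutions, then integrating
\eqref{eq:C1} gives
\[
0=\int_X|h^{-1/2}D'_Hh|_H^2+\int_X\Tr\bigl((N_{H'}-N_H)h\bigr).
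\]
By Lemma \ref{lem:mono}, $h$ is parallel and commutes with $\Theta$ and
$\pi_H$. Its eigenbundles split the Higgs extension, and their values of
$\delta$ add up to zero. By stability there is only one eigenbundle, so $h$
is a constant scalar.

Finally, \eqref{eq:tracefree} says that $\Phi_H$ is a function times $\bI$.
By \eqref{eq:trace}, its solutions are exactly the metrics conformal to a
solution of \eqref{eq:HHE}. They form one conformal class, which contains
exactly one metric with determinant $\kappa$.
\end{proof}

\remarks
\begin{enumerate}
\item For a direct sum of $\alpha$-stable extensions of equal
$\alpha$-slope, the constant $\tau=\mu_\alpha-\alpha$ is the same on all
summands, and the direct sum of their solutions solves \eqref{eq:HHE}. So a
solution exists if and only if the extension is $\alpha$-polystable.
\item The case $\cE_1=0$ is Simpson's theorem on a compact K\"ahler
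manifold. If also $\Theta=0$, it is the Donaldson-Uhlenbeck-Yau theorem, and
Lemmas \ref{lem:subspace}--\ref{lem:theta} are not needed.
\item We have avoided the regularity theorem of \cite{UY} rather than
reproved it. Proposition \ref{prop:key} uses the approximating metrics and
their $L^2$ curvature bound, which an arbitrary weakly holomorphic subbundle
does not come with. That bound depends on the K\"ahler condition, and we
make no claim about Gauduchon metrics.
\end{enumerate}

\end{document}
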